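\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{property}{Property}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Precise distance queries in constant time and linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a deterministic $(1+\eps)$-approximate distance oracle for $n$ points of doubling dimension $\lambda$ whose worst-case query time is an absolute constant. It occupies $2^{O(\lambda)}n$ words plus $\eps^{-O(\lambda)}n$ bits, and supports insertions and deletions in amortized time $2^{O(\lambda)}\log n+\eps^{-O(\lambda)}$. This removes the $2^{O(\lambda\log\lambda)}$ term and the randomization from the oracles of Bartal, Gottlieb, Kopelowitz, Lewenstein and Roditty, and reduces their static construction time from $n\log^3n$ to $n\log n$ for fixed $\lambda$ and $\eps$. For deterministic algorithms our time bound is optimal up to the constants in the exponents. When $\eps^{-\lambda}\ge\log^{\Omega(1)}n$, a second oracle attains the same update time in the worst case, using $\eps^{-O(\lambda)}n$ words.
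\end{abstract}

\section{Introduction}

A distance oracle is a compact substitute for the distance matrix of a point set $S$. After preprocessing, it must estimate $d(x,y)$ for any $x,y\in S$ using only its own memory. It is dynamic if points can be inserted into $S$ and deleted from it.

In general metrics, subquadratic space rules out approximation factors below $3$ \cite{TZ}. The factor $1+\eps$ becomes attainable when the doubling dimension $\lambda$ is small. Har-Peled and Mendel \cite{HM} achieved it with $\eps^{-O(\lambda)}n$ words, but their query time grows with $\lambda$. Bartal, Gottlieb, Kopelowitz, Lewenstein and Roditty \cite{BGKLR} made the query time an absolute constant and allowed updates. They paid an additional $2^{O(\lambda\log\lambda)}$ per point in both space and time. Their constructions are randomized, and their dynamic query time is constant only in expectation.

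We show that none of these costs is necessary. One deterministic, fully dynamic oracle has constant worst-case query time and uses no more space than the oracles of \cite{HM}, for all $n$, $\lambda$ and $0<\eps\le\frac12$. In its space bound, the term that depends on $\eps$ counts bits rather than words.

\paragraph{Related work.}
To our knowledge, \cite{BGKLR} has remained the best $(1+\eps)$-oracle for doubling metrics with query time independent of $\lambda$ and $\eps$. Later work includes dynamic tree covers with update time $\eps^{-O(\lambda)}\log n$ \cite{LL}, and path-reporting oracles for doubling graphs with constant query time for fixed $\lambda$ and $\eps$ \cite{CCLST}.

Mendel and Naor \cite{MN} obtained constant query time in general metrics from Ramsey partitions. Deterministic versions based on ball growing appear in \cite{Ba,ACEFN}. Ramsey tree covers of constant distortion need polynomially many trees even in doubling metrics \cite{BFN}, so they do not solve our problem directly. Elkin and Shabat \cite{ES} recently studied a relaxation of these covers, for doubling graphs among others, with applications to oracles.

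\paragraph{Our contribution.}
Table~\ref{tab} summarizes the results. As in \cite{BGKLR}, a query narrows down the scale of $d(x,y)$ in a few steps and then reads a table. The term $2^{O(\lambda\log\lambda)}$ of \cite{BGKLR} is the size of a table spanning the $O(\log\lambda)$ scales left undecided by a snowflake embedding.

Our main new step avoids this table (Section~\ref{sec:range}). We split the points into classes in which all clusters of a given scale have about the same size. At the scale where this size reaches $D^j$, for a suitable $D=2^{O(\lambda)}$, we use a Ramsey partition of precision only $2^{j/2}$. The losses of these partitions form a convergent series. The scales that they leave undecided can be tabulated, because large clusters are few. Varying the precision with the size of a cluster is in the spirit of scaling distortion \cite{ABN}.

This gives a static oracle with polylogarithmic overhead, which we make dynamic by the logarithmic method \cite{BS,OL}. Our second contribution is a dynamic reduction to point sets of polylogarithmic size, which removes the overhead (Section~\ref{sec:reduce}).

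Two gaps remain. When $\eps^{-\lambda}=\log^{o(1)}n$, we obtain the optimal update time only in the amortized sense, whereas the update bound of \cite{BGKLR} is not amortized. Also, we do not know whether the $2^{O(\lambda)}n$ words in our space bound can be reduced to $O(n)$.

\begin{table}[t]
\small\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
Static & Construction, per point & Query & Words per point\\
\hline
\cite{HM} & $2^{O(\lambda)}\log^2n+K$ * & $2^{O(\lambda)}$ & $K$\\
\cite{HM} & $n^{O(1)}$ & $O(\lambda)$ & $K$\\
\cite{BGKLR} & $2^{O(\lambda)}\log^3n+K+2^{O(\lambda\log\lambda)}$ * & $O(1)$ & $K+2^{O(\lambda\log\lambda)}$\\
Theorem~\ref{thm:main} & $2^{O(\lambda)}\log n+K$ & $O(1)$ & $2^{O(\lambda)}+K/w$\\
\hline\hline
Dynamic & Update & Query & Words per point\\
\hline
\cite{BGKLR} & $2^{O(\lambda)}\log n+K$ & $\min\{2^{O(\lambda)},O(\log^2\log n)\}$ & $K$\\
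\cite{BGKLR} & $2^{O(\lambda)}\log n+K+2^{O(\lambda\log\lambda)}$ & $O(1)$ * & $K+2^{O(\lambda\log\lambda)}$\\
Theorem~\ref{thm:main} & $2^{O(\lambda)}\log n+K$ $\dagger$ & $O(1)$ & $2^{O(\lambda)}+K/w$\\
Theorem~\ref{thm:worst} & $K\log^{O(1)}n$ & $O(1)$ & $K\log^{O(1)}n$\\
\hline
\end{tabular}
\caption{Here $K=\eps^{-O(\lambda)}$ and $w$ is the word length. *Expected. $\dagger$Amortized.}\label{tab}
\end{table}

\paragraph{Paper outline.}
Sections~\ref{sec:prelim} and~\ref{sec:backbone} collect the standard tools. Section~\ref{sec:main} states the theorems and assembles the oracles. It relies on the bounded-range oracles of Section~\ref{sec:range} and on two constructions from Section~\ref{sec:tech}, which also contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.}
We use the floating-point word RAM of \cite{HM}. A word has $w=\Omega(\log n+\log\frac1\eps)$ bits and can hold an address or a distance. Arithmetic, shifts, floors and logarithms take unit time. Points come from a metric space of doubling dimension at most $\lambda\ge1$, and $\lambda$ is known. An update may evaluate distances in unit time, including distances to deleted points; this is the usual assumption \cite{CG,LL}. A query receives pointers to two distinct points and may not evaluate distances.

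Relative error $O(\eps)$ suffices, since we can rescale $\eps$. We assume that $\eps=2^{-s}$ for an integer $s\ge10$. Logarithms are binary, and $\log m$ in a cost bound means $\max\{1,\log m\}$. We write $\Gamma_m$ for any quantity of the form $\eps^{-O(\lambda)}\log^{O(1)}m$. All hidden constants are absolute.

\paragraph{Doubling dimension.}
Doubling dimension at most $\lambda$ means that each closed ball $B(x,R)$ is covered by $2^\lambda$ balls of radius $R/2$. We use the following consequence throughout.

\begin{property}[Packing]
For $c\ge2$, a ball of radius $cR$ contains at most $c^{O(\lambda)}$ points with pairwise distances at least $R$.
\end{property}

\paragraph{Near neighbor query.}
A \emph{near neighbor} of $x$ in a set $X$ is a point $p\in X$ with $d(x,p)\le2d(x,X)$. The deterministic structure of Cole and Gottlieb \cite{CG} stores $m$ points in $2^{O(\lambda)}m$ space. It inserts a point, or finds a near neighbor of an arbitrary point, in time $2^{O(\lambda)}\log m$.

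\paragraph{Tree queries.}
After linear deterministic preprocessing of a static tree, we can find in $O(1)$ time the lowest common ancestor (LCA) of two nodes, and the ancestor of a node at a given depth \cite{BF1,BF2}. In an $m$-node tree that grows by adding leaves, one extra pointer per node lets us find the lowest ancestor satisfying a monotone condition in $O(\log m)$ time \cite{My}.

\paragraph{Neighbor tables.}
Suppose that for each $u\in X$ we have a list of $X\cap B(u,2R)$, of length at most $k$. Color $X$ greedily with $k$ colors so that points within distance $2R$ get different colors. The points of $X$ in any ball of radius $R$ then have distinct colors. Each $u$ stores the pairs $(u,v)$ with $d(u,v)\le R$, and their distances, in an array indexed by the color of $v$. This \emph{neighbor table of radius $R$} takes $O(k|X|)$ time and space, and retrieves any such pair in $O(1)$ time.

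\section{Construction backbone}\label{sec:backbone}

We use a hierarchy of nets \cite{KL}, built by the insertion rule of cover trees \cite{BKL}. Every point $x$ has a \emph{height} $h(x)$, and level $i\in\mathbb Z$ is $N_i=\{x:h(x)\ge i\}$. The first point has height $\infty$. When a later point $x$ arrives, let $i$ be the least integer with $d(x,N_i)\le2^i$. We set $h(x)=i-1$, and choose as the \emph{parent} of $x$ a point of $N_i\cap B(x,2^i)$.

Let $x^{(i)}$ be the first point of $N_i$ in the sequence $x$, its parent, its grandparent, and so on. This point never changes. For $u\in N_i$, the \emph{cluster} $(u,i)$ is the set $\{x:x^{(i)}=u\}$. The insertion rule, a geometric sum and packing give the following.

\begin{property}\label{prop:net}
Distinct points of $N_i$ are more than $2^i$ apart, and $d(x,x^{(i)})<2^{i+1}$ for all $x$. Each cluster of level $i+1$ is a union of at most $D=2^{O(\lambda)}$ clusters of level $i$. (We take $D\ge2$.)
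\end{property}

\paragraph{Structural lemmas.}
The first lemma bounds the number of close pairs over all levels.

\begin{lemma}\label{lem:pairs}
For $c\ge2$, a hierarchy on $m$ points has at most $c^{O(\lambda)}(m-1)$ triples $(u,v,i)$ with $u\ne v$ in $N_i$ and $d(u,v)\le c2^i$.
\end{lemma}
\begin{proof}
Say $h(u)\le h(v)$, so $u$ is not the first point. Both points lie in $N_{h(u)}$, hence $2^{h(u)}<c2^i$. Thus $h(u)-\log c<i\le h(u)$. Given $u$ and $i$, there are $c^{O(\lambda)}$ choices of $v$.
\end{proof}

\begin{lemma}\label{lem:hier}
The hierarchy can be maintained in $2^{O(\lambda)}m$ space and $2^{O(\lambda)}\log m$ amortized time per insertion. For a stored point $x$, a level $i$ and $c\ge2$, we can find $x^{(i)}$ in time $O(\log m)$ and list $N_i\cap B(x,c2^i)$ in time $c^{O(\lambda)}\log m$.
\end{lemma}
\begin{proof}
Heights increase along parent pointers, so $x^{(i)}$ is found by a monotone search. The \emph{neighbors} of $u\in N_i$ are the other points of $N_i\cap B(u,8\cdot2^i)$. A search tree keyed by $(u,i)$ holds the list of these neighbors and the list of children of $u$ of height $i-1$, whenever they are nonempty. Lemma~\ref{lem:pairs} bounds the space.

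Let $k=\lceil\log c\rceil$. If $z\in B(x,c2^i)$, then $z^{(i+k)}$ is $x^{(i+k)}$ or one of its neighbors. Descending $k$ levels from these points therefore lists $N_i\cap B(x,c2^i)$ in the stated time.

To insert $x$, find a near neighbor $y$ and put $\delta=d(x,y)$. If $16\cdot2^i<\delta$, no point lies within $8\cdot2^i$ of $x$. Go through the remaining levels in increasing order until a parent is found. At level $i$ the parent and the neighbors of $x$ can be read from $N_i\cap B(y,24\cdot2^i)$. At each level $i\le h(x)$ with $2^i\ge\delta$, the point $y^{(i)}$ becomes a neighbor of $x$. By Lemma~\ref{lem:pairs}, all insertions together visit $2^{O(\lambda)}m$ levels.
\end{proof}

\paragraph{Deletions.}
It suffices to support insertions up to a known capacity $m=O(n)$. A deleted point is only marked, and we rebuild after $\Omega(n)$ updates. For worst-case bounds, the new copy is built in the background by $O(1)$ insertions per update, while the old copy continues to serve \cite{OL}.

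\section{Oracle queries in $O(1)$ time}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a deterministic fully dynamic $(1+\eps)$-approximate distance oracle with $O(1)$ worst-case query time and amortized update time $2^{O(\lambda)}\log n+\eps^{-O(\lambda)}$. It occupies $2^{O(\lambda)}n$ words plus $\eps^{-O(\lambda)}n$ bits. In particular, a static oracle can be built in worst-case time $[2^{O(\lambda)}\log n+\eps^{-O(\lambda)}]n$.
\end{theorem}

Theorem~\ref{thm:main} is derived from the next result. We say that an oracle \emph{reports pairs} if it keeps a collection of \emph{stored pairs} of its points, each with its distance, and answers a query $(x,y)$ with a pointer to a stored pair $(x',y')$ satisfying
\[ d(x,x')\le\eps\, d(x,y),\qquad d(y,y')\le\eps\, d(x,y). \]

\begin{theorem}\label{thm:worst}
There is a deterministic fully dynamic oracle that reports pairs in $O(1)$ worst-case time, has worst-case update time $\Gamma_n$, and occupies $\Gamma_n n$ words. If $\eps^{-\lambda}\ge\log^\gamma n$ for a fixed $\gamma>0$, these bounds are $\eps^{-O(\lambda)}$ and $\eps^{-O(\lambda)}n$.
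\end{theorem}

Throughout, $\rho=d(x,y)$ denotes the queried distance.

\subsection{Static oracle}\label{sec:static}

We build an oracle for $m$ points that reports pairs, in time and space $\Gamma_m m$. It uses the following lemma, proved in Section~\ref{sec:range}.

\begin{lemma}\label{lem:range}
Let $X$ have at most $m$ points with pairwise distances greater than $1$, and let $r\ge1$ be an integer. Queries $x,y\in X$ with $d(x,y)\le2^r$ can be answered in $O(1)$ time
\begin{enumerate}
\item[(a)] within a factor $O(r)$, after $2^{O(\lambda)}(r\log m)^{O(1)}|X|$ preprocessing time;
\item[(b)] within a factor $O(1)$, after $2^{O(\lambda+r)}(\log m)^{O(1)}|X|$ preprocessing time.
\end{enumerate}
\end{lemma}

\paragraph{Step 1.}
Following \cite{HM}, we first confine $\rho$ to a polynomial range. Build the hierarchy, and let $H$ be the graph of its parent edges and neighbor edges. Any $x,y$ are joined in $H$ by edges of length at most $10\rho$: climb from both to level $\lceil\log\rho\rceil$, where the ancestors are equal or are neighbors.

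Let $\theta$ be the least power of two that is at least $2^7m/\eps$. For $j\in\mathbb Z$, take the components formed by the edges of length at most $\theta^j$. These have diameter less than $m\theta^j$. The distinct components, over all $j$, form a tree with $O(m)$ nodes whose leaves are the points. Kruskal's algorithm computes it. Give each node a representative point, and each internal node an \emph{index}, the least $j$ at which it is a component.

Let $z$ be the LCA of $x$ and $y$, let $j$ be its index, and define $i_0$ by $2^{i_0}=\theta^{j-2}$. Then $\theta^{j-1}/10<\rho<m\theta^j$, so
\begin{equation}\label{eq:range}
12\cdot2^{i_0}/\eps<\rho<\theta^3\,2^{i_0}.
\end{equation}
Go three steps down from $z$ towards $x$, stopping earlier if we reach the leaf, and let $\hat x$ be the representative of the node reached. This node is a leaf or has index at most $j-3$, so $d(x,\hat x)\le2^{i_0}$. Put $x_i=\hat x^{(i)}$, and define $y_i$ likewise. Then
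\begin{equation}\label{eq:proxy}
d(x,x_i)<3\cdot2^i,\qquad d(y,y_i)<3\cdot2^i\qquad(i\ge i_0).
\end{equation}

There are only $O(m)$ pairs consisting of a node $z$ and a node at most three steps below it. For each we store the array of points $\hat x^{(i)}$ for $i_0\le i\le i_0+3\log\theta$. A query can thus read $x_i$ and $y_i$ in $O(1)$ time for every $i$ in this range. Let $A_i\subseteq N_i$ be the set of points stored for level $i$ in any array. We have $\sum_i|A_i|=O(m\log\theta)$.

Call $i$ \emph{usable} if $i\ge i_0$ and $12\cdot2^i\le\rho$. By \eqref{eq:range}, $i_0$ is usable and all usable levels lie in the stored range. By \eqref{eq:proxy}, a usable level satisfies $\rho/2\le d(x_i,y_i)\le3\rho/2$.

\paragraph{Step 2.}
On every nonempty $A_i$, with distances divided by $2^i$, build the oracle of Lemma~\ref{lem:range}(a) with $r=3\log\theta+1$. The query $(x_{i_0},y_{i_0})$ on $A_{i_0}$ determines $\rho$ within a factor $O(\log\theta)$. This gives a usable level $i_1$ with $\rho\le2^{i_1}\log^{O(1)}\theta$.

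\paragraph{Step 3.}
On every nonempty $A_i$, also build the oracle of Lemma~\ref{lem:range}(b) with $r=O(\log\log\theta)$. The query $(x_{i_1},y_{i_1})$ on $A_{i_1}$ determines $\rho$ within a constant factor. Using \eqref{eq:range}, we obtain a level $i\ge i_0$ with
\begin{equation}\label{eq:final}
3\cdot2^i\le\eps\rho\le C2^i,
\end{equation}
where $C$ is an absolute constant.

\paragraph{Step 4.}
On every nonempty $A_i$, build a neighbor table of radius $R_i=2C2^i/\eps$. Its lists have length $\eps^{-O(\lambda)}$ and are found by Lemma~\ref{lem:hier}. By \eqref{eq:proxy} and \eqref{eq:final}, the pair $(x_i,y_i)$ is in the table and is a valid answer.

Each step takes $O(1)$ time. Since $\log\theta=O(s+\log m)$, preprocessing takes time $\Gamma_m m$.

\subsection{Dynamic oracle}

We now prove Theorem~\ref{thm:worst}. The main point is that a new point can be \emph{attached} to a static oracle without changing that oracle.

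\begin{lemma}\label{lem:attach}
Suppose that the static oracle and a near neighbor structure have been built on an $m$-point set $Z$, and let $x\notin Z$. In time $\Gamma_m$ we can compute a record for $x$ with which any query $(x,y)$, $y\in Z$, is answered in $O(1)$ time by a stored pair, with $O(\eps)$ in place of $\eps$.
\end{lemma}
\begin{proof}
Find a near neighbor $p\in Z$ of $x$, put $\delta=d(x,p)$, and store the pair $(x,p)$. For each level $i$ with $\eps^2\delta\le2^i\le\delta$, store the pairs $(x,v)$ for $v\in A_i\cap B(p,R_i)$. They go in an array indexed by the colors of the neighbor table of $A_i$.

For a query we have $\delta\le2\rho$ and $d(p,y)\le3\rho$. If $y=p$, report $(x,p)$. Otherwise query $(p,y)$, obtaining a pair $(p',y')$ and a level $i$ with $3\cdot2^i\le\eps\,d(p,y)\le C2^i$. Note that $d(p,p')$ and $d(y,y')$ are at most $3\eps\rho$.
\begin{itemize}
\item If $2^i>\delta$, then $\delta<\eps\rho$, and we report $(p',y')$.
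\item If $2^i<\eps^2\delta$, then $d(p,y)<2C\eps\rho$, and we report $(x,p)$.
\item Otherwise we report $(x,y')$. It is stored because $y'\in A_i$ and $d(p,y')\le2d(p,y)\le R_i$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Number the points $0,1,2,\dots$ in order of insertion. A \emph{block} is a set of points whose numbers form an interval $[a2^k,(a+1)2^k)$. Once a block is complete, we build its static structures during the next $2^k$ insertions; singletons are built at once. Blocks are never discarded. For each $k$, we attach the new point $t$ to the finished blocks of size $2^k$ that contain a number greater than $t-2^{k+2}$. There are at most five of these. Each insertion takes time $\Gamma_m$, and this also bounds the new space and the number of new stored pairs.

For a query on points $t'<t$, let $k=\max\{0,\lfloor\log(t-t')\rfloor-1\}$. If $k\ge1$, the block of size $2^k$ containing $t'$ was finished by insertion $t'+2^{k+1}-1<t$. If $k=0$, it was finished at once. Since $t-t'<2^{k+2}$, point $t$ is attached to this block, and Lemma~\ref{lem:attach} answers the query. Rescaling $\eps$ by a constant completes the proof.
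\end{proof}

\subsection{Removing the logarithmic factors}

An \emph{$m$-oracle with costs $(f,g)$} is a deterministic insertion-only oracle for up to $m$ points, with $O(1)$ worst-case query time and relative error $O(\eps)$. After any $n\le m$ insertions, it must occupy at most $fn$ words and have used at most $gn$ time. The next two lemmas are proved in Section~\ref{sec:tech}.

\begin{lemma}\label{lem:reduce}
For every $m$ there is $m'\le\min\{m,\Gamma_m\}$ such that an $m'$-oracle with costs $(f,g)$ yields an $m$-oracle with costs $\bigl(2^{O(\lambda)}(1+f),\ 2^{O(\lambda)}(\log m+g)\bigr)$.
\end{lemma}

\begin{lemma}\label{lem:packed}
There is an $m$-oracle with costs $\bigl(2^{O(\lambda)}+O(m(s+\log m)/w),\ O(m\log m)\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:reduce} twice, starting from capacity $O(n)$, and then apply Lemma~\ref{lem:packed}. The successive capacities are $m_1\le\Gamma_n$ and $m_2\le\Gamma_{m_1}\le\eps^{-O(\lambda)}(\log\log n)^{O(1)}$. Put $E=2^{O(\lambda)}m_2(s+\log m_2)$. Per point, the time is $2^{O(\lambda)}\log n+E$, and the space is $2^{O(\lambda)}$ words plus $E$ bits. We have $E\le ab$ with $a=\eps^{-O(\lambda)}$ and $b=(\log\log n)^{O(1)}$. Hence $E\le a^2+b^2=\eps^{-O(\lambda)}+O(\log n)$, which gives both bounds. The static oracle is built by $n$ insertions.
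\end{proof}

\section{Bounded-range oracles}\label{sec:range}

In this section we prove Lemma~\ref{lem:range}. Build a hierarchy on $X$. All distances exceed $1$, so $N_0=X$.

It suffices to partition $X$ into classes and to answer queries within each class. Indeed, let every point store a near neighbor in every class, with its distance. Given $x,y$, let $y'$ be the near neighbor of $y$ in the class of $x$. Then
\[ d(x,y')\le3\rho,\qquad \rho\le d(x,y')+d(y',y)\le5\rho. \]
This costs $2^{O(\lambda)}\log m$ per point and class, and a constant factor in the approximation. From now on we replace $r$ by $r+2$, and assume that $x\ne y$ lie in one class and that $\rho\le2^r$.

\subsection{Partitions of varying precision}

The next lemma uses the ball growing argument of Awerbuch \cite{Aw} and the peeling scheme of \cite{MN}, with a separate precision at each scale.

\begin{lemma}\label{lem:ramsey}
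Let $A\subseteq X$, and let $0=\ell_0<\ell_1<\dots<\ell_J\le\ell_{J+1}=r$ be integers. Let $k_0=1$, and let $k_1,\dots,k_J\le k$ be positive integers with $\sum_j1/k_j=O(1)$. In time $2^{O(\lambda)}(rk\log m)^{O(1)}|A|$ we can split $A$ into $2^{O(\lambda)}\log m$ classes so that, for distinct $x,y$ in one class with $\rho\le2^r$, an index $j$ with
\[ \frac{2^{\ell_j}}{4k_j}<\rho\le2^{\ell_{j+1}} \]
is found in $O(1)$ time.
\end{lemma}
\begin{proof}
Fix $j\ge1$ and put $R=2^{\ell_j}$. We first show how to keep a $2^{-O(\lambda/k_j)}$ fraction of any subset of $A$, divided into parts of diameter at most $R$ that are more than $R/(4k_j)$ apart.

Choose the cluster $(u,\ell_j-3)$ with the most remaining points. For $0\le a\le k_j$, let $n_a$ be the number of remaining points in $B_a=B(u,R/4+aR/(4k_j))$. The ball $B_0$ contains the chosen cluster, while $B_{k_j}$ meets $2^{O(\lambda)}$ clusters of this level. So $n_{k_j}\le2^{O(\lambda)}n_0$, and some $a<k_j$ has $n_{a+1}\le2^{O(\lambda/k_j)}n_a$. Make the remaining points of $B_a$ a part, discard the other remaining points of $B_{a+1}$, and repeat. The parts have the required properties. A round removes at least $n_0$ points and inspects $2^{O(\lambda)}n_0$ points. With a heap of clusters and Lemma~\ref{lem:hier}, the time is $2^{O(\lambda)}(k+\log m)$ per point.

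Apply this for $j=1,\dots,J$ in turn, each time to the points kept so far. Since $\sum_j1/k_j=O(1)$, a $2^{-O(\lambda)}$ fraction survives. The survivors form one class, and we repeat on the rest of $A$. After $2^{O(\lambda)}\log m$ repetitions nothing is left.

In each class, describe a point by its parts at indices $J,J-1,\dots,1$, followed by the point itself at index $0$. Store these sequences in a trie. An LCA query gives the largest index $j$ at which $x$ and $y$ differ. The lower bound on $\rho$ follows from separation, or from $\rho>1$ if $j=0$. The upper bound follows from their common part at index $j+1$, or from $\rho\le2^r$ if $j=J$.
\end{proof}

Taking $A=X$, $J=r$, and $\ell_j=j$, $k_j=r$ for $1\le j\le r$ proves Lemma~\ref{lem:range}(a).

\subsection{Constant approximation}

Call $A\subseteq X$ \emph{regular} if there are integers $\tau(0),\dots,\tau(r)$, with $\tau(0)=0$ and $\tau(i+1)-\tau(i)\in\{0,1\}$, such that every cluster $Q$ of level $i\le r$, $i\ge0$, that meets $A$ satisfies
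\begin{equation}\label{eq:regular}
D^{\tau(i)}\le|A\cap Q|<D^{\tau(i)+1}.
\end{equation}

\begin{claim}
$X$ can be partitioned into at most $2^r$ regular sets, in time $O(r|X|\log m)$.
\end{claim}
\begin{proof}
At level $0$ the clusters are singletons, so \eqref{eq:regular} holds for $X$. Suppose that it holds for $A$ up to level $i$. By Property~\ref{prop:net}, a cluster $Q$ of level $i+1$ that meets $A$ has $D^{\tau(i)}\le|A\cap Q|<D^{\tau(i)+2}$. Split $A$ in two, placing all of $A\cap Q$ on one side according to whether $|A\cap Q|<D^{\tau(i)+1}$. Clusters of lower levels are not cut. Both sides thus satisfy \eqref{eq:regular} up to level $i+1$.
\end{proof}

\paragraph{Construction.}
Treat each regular set $A$ separately. Let $J=\tau(r)$. For $0\le j\le J$, let $\ell_j$ be the least level with $\tau(\ell_j)=j$, and let $\ell_{J+1}=r$. Apply Lemma~\ref{lem:ramsey} with $k_j=2^{\lceil j/2\rceil}\le2^r$. Over all regular sets, this gives $2^{r+O(\lambda)}\log m$ classes. For $0\le j\le J$, put
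\[ a_j=\max\{0,\ \ell_j-\lceil j/2\rceil-5\},\qquad X_j=\{x^{(a_j)}:x\in A\}, \]
and build a neighbor table of radius $2^{\ell_{j+1}+1}$ on $X_j$. Each point of $A$ stores a pointer to its ancestor in every $X_j$.

\paragraph{Oracle query.}
Obtain $j$ from Lemma~\ref{lem:ramsey}. If $a_j=0$, the ancestors of $x,y$ in $X_j$ are $x,y$ themselves. Otherwise $\rho>8\cdot2^{a_j}$, so each ancestor is within $\rho/4$ of its point. In both cases the distance between the ancestors lies in $[\rho/2,3\rho/2]$. It is therefore in the table, and we return it.

\paragraph{Size of the tables.}
Since $\tau$ grows by at most one per level,
\[ \tau(a_j)\ge j-\lceil j/2\rceil-5\ge j/2-6. \]
By \eqref{eq:regular}, every point of $X_j$ is the ancestor of at least $D^{j/2-6}$ points of $A$. Hence $|X_j|\le|A|D^{6-j/2}$.

A ball of radius $2^{\ell_{j+1}+2}$ meets $2^{O(\lambda)}$ clusters of level $\ell_{j+1}$. Each of these contains fewer than $D^{j+2}$ points of $A$, and so at most $D^{j/2+8}$ points of $X_j$. The table therefore has size
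\[ |A|D^{6-j/2}\cdot2^{O(\lambda)}D^{j/2+8}=2^{O(\lambda)}|A|, \]
independently of $j$. To compute its lists, group $X_j$ by clusters of level $\ell_{j+1}$ and find the nearby clusters by Lemma~\ref{lem:hier}. This costs a further factor $O(\log m)$. There are at most $r+1$ tables per regular set, which proves Lemma~\ref{lem:range}(b).

\section{Technical contributions}\label{sec:tech}

\subsection{Reduction to small point sets}\label{sec:reduce}

We prove Lemma~\ref{lem:reduce}. We maintain the hierarchy on $S$, and a small growing subset $P\subseteq S$, the \emph{core}. The first point belongs to $P$. On $P$ we maintain a near neighbor structure and the oracle of Theorem~\ref{thm:worst}, called the \emph{core oracle}. Choose an even integer $L=\Gamma_m$ that is at least $2s+1$ times the cost of an insertion into the core oracle.

The points outside $P$ are partitioned into \emph{groups}. Each group is a cluster $(u,b)$, and has a \emph{pivot} in $P$. A member $x$ records the level $b(x)=b$, the pivot $p(x)$, and $d(x,p(x))$. A core point has $b(x)=-\infty$ and $p(x)=x$. We also create \emph{items}, which are pairs consisting of a point and a level. Their use is explained after the analysis of the groups.

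\paragraph{Updates.}
We use three procedures.

\emph{Placing a point} $x\notin P$ with parent $v$. If $h(x)<b(v)$, add $x$ to the group of $v$. Otherwise find a near neighbor $p\in P$ of $x$, and let $b$ be the largest integer with $b\le h(x)$ and $32\cdot2^b<d(x,p)$. Start a new group $(x,b)$ with pivot $p$. In both cases create the item $(x,b(x))$.

\emph{Dissolving a group.} Place its non-core points again, in their order of insertion.

\emph{Inserting a point.} Add it to the hierarchy and place it. If its group now has $L$ points, the group \emph{overflows}, and we do the following.
\begin{enumerate}
\item List the group in preorder of the parent tree, visiting children by increasing height. Add the point in position $L/2$ to $P$, and dissolve the group.
\item Consider each stored pair newly written by the core oracle, and let $\Delta$ be its distance. For each endpoint $z$ and each level $i$ with $\eps^2\Delta\le2^i\le\Delta$, create the item $(z^{(i)},i)$ and keep a pointer to it with the pair. Also dissolve every group $(u,i)$ with $d(u,z)\le6\cdot2^i$.
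\end{enumerate}

\begin{claim}\label{cl:groups}
Between insertions, every group $(u,b)$ with pivot $p$ consists of exactly the points of the cluster $(u,b)$, has fewer than $L$ points, and satisfies
\[ 16\cdot2^b<d(u,p)\le132\cdot2^b,\qquad d(u,P)>4\cdot2^b. \]
Dissolving a group divides its non-core points into new groups of lower levels.
\end{claim}
\begin{proof}
When $(u,b)$ is started, we have $d(u,P)\ge d(u,p)/2>16\cdot2^b$. In particular, the cluster contains no core point. A point $x\ne u$ lies in this cluster exactly when $h(x)<b$ and its parent lies in it. Parents are placed before their children, so the placement rule makes the group equal to the cluster.

When $(u,b)$ is dissolved, we have $d(u,P)\le6\cdot2^b$. The parent $v$ of $u$ had $b(v)\le h(u)$ when the group was started, and by induction levels never increase. So $u$, unless it is in $P$, starts a new group, whose level is less than $b$. Every other member has height less than $b$ and has its parent in the old group. It thus joins a new group or starts one of level less than $b$.

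In the preorder used at an overflow, every subcluster is an interval. A subcluster with more than $L/2$ points contains the new core point, and so is not a group. Hence the new groups have at most $L/2$ points.

Next we bound $d(u,p)$. If $b<h(u)$, the maximality of $b$ gives $d(u,p)\le64\cdot2^b$. If $b=h(u)$, the parent $v$ has $b(v)\le b<h(v)$. Then either $v\in P$, or $v$ started its group and falls under the previous case. So $d(v,P)\le64\cdot2^b$, and $d(u,p)\le2(2+64)2^b$.

Finally, suppose that some $q\in P$ has $d(u,q)\le4\cdot2^b$. Then $12\cdot2^b<d(p,q)\le136\cdot2^b$. The pair $(p',q')$ that the core oracle reports for $(p,q)$ has $d(u,q')\le5\cdot2^b$, and its distance $\Delta$ lies in $[10\cdot2^b,138\cdot2^b]$. The point $q'$ entered $P$ after the group was started, so this pair was written after that too. As $\eps^2\Delta\le2^b\le\Delta$, step 2 dissolved the group, a contradiction.
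\end{proof}

Since levels decrease, no cluster serves as a group twice. Also, every non-core point $x$ satisfies
\begin{equation}\label{eq:whitney}
d(x,P)>2\cdot2^{b(x)},\qquad d(x,p(x))\le134\cdot2^{b(x)}.
\end{equation}

\begin{claim}\label{cl:count}
After $n$ insertions, $|P|-1\le2n/L$. There have been $2^{O(\lambda)}n$ placements, and $2^{O(\lambda)}n$ items have been created.
\end{claim}
\begin{proof}
Consider $\sum_G\max\{0,|G|-L/2\}$, summed over the groups. A new point raises it by at most $1$. A dissolution does not raise it, and an overflow lowers it by $L/2$. This bounds $|P|$.

A dissolved group $(u,b)$ has a pivot $p$ and a core point $q$ with $d(u,q)\le6\cdot2^b$. Thus $10\cdot2^b<d(p,q)\le138\cdot2^b$. In a hierarchy built on the final set $P$, the level-$b$ ancestors of $p$ and $q$ are distinct and within $142\cdot2^b$ of each other. Lemma~\ref{lem:pairs} allows $2^{O(\lambda)}(|P|-1)$ such triples. By packing, each accounts for $2^{O(\lambda)}$ clusters $(u,b)$. A dissolution makes at most $L$ placements, so there are $2^{O(\lambda)}n$ placements in all. Step 2 creates $O(L)$ items per overflow, hence $O(n)$ in all.
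\end{proof}

The first insertion into the core oracle is trivial, so the core oracle takes $O(n)$ time and space in total. Each placement, and each choice of pair, endpoint and level in step 2, takes time $2^{O(\lambda)}\log m$. Sorting at an overflow takes time $O(L\log m)$. The groups are therefore maintained in time $2^{O(\lambda)}n\log m$ and space $2^{O(\lambda)}n$.

\paragraph{Local oracles.}
We now make the following query available in $O(1)$ time:
\begin{quote}
$(*)$ Given items $(x,b)$ and $(z,b')$ with $b-s\le b'\le b$ and $0<d(x,z)\le2^{b+s+2}$, return $d(x,z)$ with relative error $O(\eps)$.
\end{quote}
A \emph{hub} is a pair $(u,j)$ with $u\in N_j$ and $j$ divisible by $s$. An item $(z,b')$ \emph{belongs} to this hub if $j-4s\le b'\le j$ and $d(z,u)\le3\cdot2^j$. It belongs to $2^{O(\lambda)}$ hubs, on at most five levels. The \emph{home} of the item $(x,b)$ is $(x^{(j)},j)$, where $j$ is the least multiple of $s$ with $j\ge b+s+2$. Both items in $(*)$ belong to the home of $(x,b)$.

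A hub is \emph{opened} when it first becomes a home. An open hub keeps an $m'$-oracle on the points of all items that belong to it. A search tree ensures that no point is inserted twice. Items are never removed.

To bound $m'$, fix a hub $(u,j)$ and one of the $4s+1$ levels $b'$. The point of an item of this level that belongs to the hub is either a point $v\in N_{b'}$ or a member of a past or present group $(v,b')$. In both cases $d(u,v)\le5\cdot2^j$. There are $\eps^{-O(\lambda)}$ such points $v$, and a group has at most $L$ members during its life. So capacity $m'=\min\{m,\eps^{-O(\lambda)}L\}$ suffices.

A new item $(z,b')$ finds the open hubs to which it belongs by Lemma~\ref{lem:hier}, and joins their oracles. It is also filed in a search tree under $(z^{(j)},j)$, for each of its at most five levels $j$. A newly opened hub $(u,j)$ collects its items from the files of $N_j\cap B(u,5\cdot2^j)$. Each item is scanned $2^{O(\lambda)}$ times in this way.

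A newly opened hub also takes a color not used by the open hubs of its level within distance $6\cdot2^j$. Then $2^{O(\lambda)}$ colors suffice, and the open hubs of one level to which an item belongs have distinct colors. Each item stores a pointer to its home, and an array, indexed by hub level and color, of pointers to its point's records in the hub oracles. This answers $(*)$ in $O(1)$ time.

Each item costs $2^{O(\lambda)}(\log m+g)$ time and $2^{O(\lambda)}(1+f)$ space. With Claim~\ref{cl:count}, this gives the costs stated in Lemma~\ref{lem:reduce}.

\paragraph{Oracle query.}
Assume that $b=b(x)\ge b(y)$. If $b=-\infty$, the core oracle answers. Otherwise let $\Delta$ be the distance of the pair $(p',q')$ that it reports for $(p(x),p(y))$, with $\Delta=0$ if the pivots coincide. By \eqref{eq:whitney},
\begin{equation}\label{eq:piv}
|\rho-d(p(x),p(y))|\le268\cdot2^b.
\end{equation}
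We use the first case that applies.
\begin{enumerate}
\item If $\Delta\ge2^{b+s}$, return $\Delta$. By \eqref{eq:piv}, the relative error is $O(\eps)$. In the remaining cases, \eqref{eq:piv} and $s\ge10$ give $\rho<2^{b+s+1}$.
\item If $b(y)\ge b-s$, apply $(*)$ to $(x,b)$ and $(y,b(y))$. In the remaining cases, \eqref{eq:whitney} gives $d(y,p(y))\le134\eps2^b<2^b$. It follows that $\rho\ge d(x,P)-d(y,p(y))>2^b$.
\item If $\Delta\le2^{b-s}$, then $d(y,p(x))=O(\eps2^b)=O(\eps\rho)$. Return $d(x,p(x))$.
\item Otherwise $\eps^2\Delta<2^{b-s}<\Delta$. The pair therefore points to the item $(z,b-s)$, where $z$ is the level-$(b-s)$ ancestor of $q'$. By \eqref{eq:piv}, $d(p(x),p(y))\le269\rho$, so
\[ d(y,z)\le d(y,p(y))+d(p(y),q')+d(q',z)\le(134+269+2)\eps\rho<\rho/2. \]
Thus $0<d(x,z)\le2^{b+s+2}$, and $(*)$ applied to $(x,b)$ and $(z,b-s)$ gives $\rho$ with relative error $O(\eps)$.
\end{enumerate}
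This completes the proof of Lemma~\ref{lem:reduce}.

\subsection{Packed distance matrix}

\begin{proof}[Proof of Lemma~\ref{lem:packed}]
Keep the distinct exponents $\lfloor\log d(x,y)\rfloor$ in a growing array, with a search tree over them. If $d(x,y)$ has exponent $e$, then $x^{(e-2)}$ and $y^{(e-2)}$ are distinct and within $12\cdot2^{e-2}$ of each other. By Lemma~\ref{lem:pairs}, $n$ points have $2^{O(\lambda)}n$ exponents. There are also at most $m^2$ of them.

A new point computes its distance to every earlier point. For each distance it stores the position of the exponent in the array and the leading $s+1$ bits, packed into consecutive fields of $O(s+\log m)$ bits. This takes time $O(m\log m)$. A query reads one field of the later point and one exponent.
\end{proof}

\subsection{Lower bounds}

Closely related lower bounds appear in \cite{KL,HM}. We include short proofs of the forms that match Theorem~\ref{thm:main}.

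\begin{theorem}
Suppose that the integer $\lambda$ and $1/\eps$ exceed suitable absolute constants, and that $n\ge\eps^{-\lambda}$. On some $n$-point metric of doubling dimension at most $\lambda$, a deterministic construction of a $(1+\eps)$-oracle must evaluate $[2^{\Omega(\lambda)}\log n+\eps^{-\Omega(\lambda)}]n$ distances. On some such metric, the oracle must occupy $\eps^{-\Omega(\lambda)}n$ bits.
\end{theorem}
\begin{proof}
Let $k=\lfloor1/(4\eps)\rfloor$. Take two copies of $\{1,\dots,k\}^q$ under $\ell_\infty$, and give each pair of points from different copies distance $k$ or $k+1$, arbitrarily. Take $\lfloor n/(2k^q)\rfloor$ such gadgets, and part of one more to reach $n$ points. Put distance $2k|i-j|$ between points of gadgets $i$ and $j$. Every choice gives a metric of doubling dimension $O(q)$, and the oracle reveals every choice. With $q=\Theta(\lambda)$, this requires $\Omega(k^qn)=\eps^{-\Omega(\lambda)}n$ bits and as many evaluations.

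For the other term, let $M=2^\lambda$. Points are infinite strings over $M$ symbols, at distance $4^{-k}$ if their longest common prefix has length $k$. This space has doubling dimension $\lambda$. An adversary keeps a finite prefix for each point, initially empty.

Suppose that $d(x,y)$ is evaluated. If neither prefix extends the other, the answer is determined. Otherwise let $k$ be the shorter length. The adversary answers $4^{-k}$, and records the constraint that $x$ and $y$ differ in symbol $k+1$ at each of them whose prefix has length $k$. When a point has $M/4$ constraints on its next symbol, the adversary fixes that symbol consistently with those already fixed. After $T$ evaluations, the prefixes have total length at most $8T/M$.

At the end, at most $M/4$ points can have the same prefix. Otherwise two of them have no constraint between them. They can then receive equal or different next symbols, and the other points can be completed greedily. Their distance is thus undetermined by a factor of $4$. Consequently at least $n/2$ points have prefixes of length at least $\lfloor\log_Mn\rfloor$. Hence $T\ge Mn\lfloor\log_Mn\rfloor/16=2^{\Omega(\lambda)}n\log n$.
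\end{proof}

\end{document}
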